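\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoreml}{Theorem}
\renewcommand{\thetheoreml}{\Alph{theoreml}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}

\theoremstyle{remark}
\newtheorem*{claim}{Claim}

\newcommand{\sub}{\subseteq}
\newcommand{\AAA}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\VV}{\mathcal{V}}

\title[Non-zero-dimensional atoms in ZFC]{On non-zero-dimensional atoms in the lattice of uniformities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A uniformity on a set $X$ is an \emph{atom} if it is maximal among the non-discrete uniformities on $X$. Pelant and Reiterman asked in 1975 whether there is an atom that is not zero-dimensional, and Reiterman and R\"odl constructed one under the Continuum Hypothesis. We solve the problem in ZFC. In fact, there are $2^{\mathfrak c}$ Hausdorff atoms on $\omega$ that do not embed uniformly into any product of Hilbert spaces. We also prove that every atom on $X$ has a base of point-finite covers if and only if $|X|<\aleph_\omega$.
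\end{abstract}

\maketitle

\section{Introduction}

A uniformity on a set $X$, viewed as a filter of entourages, is \emph{discrete} if it contains the diagonal $\Delta$ of $X$. It is \emph{zero-dimensional} if it has a base of equivalence relations or, equivalently, if every uniform cover is refined by a uniform partition. A uniformity $\VV$ is \emph{finer} than $\UU$ if $\UU\sub\VV$. With finer uniformities placed lower, the uniformities on $X$ form a complete lattice whose least element is the discrete one.

\begin{definition}
A uniformity $\AAA$ on $X$ is an \emph{atom} if it is not discrete and the only uniformity strictly finer than $\AAA$ is the discrete one.
\end{definition}

The union of a chain of non-discrete uniformities is a non-discrete uniformity. Hence, by Zorn's lemma, every non-discrete uniformity has an atom finer than it.

The study of atoms goes back to Pelant and Reiterman \cite{PR}, who related them to ultrafilters. For a free ultrafilter $q$ on $\omega$, let $\PP_q$ be the uniformity generated by the equivalence relations
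$$
E_A=(A\times A)\cup\Delta,\qquad A\in q.
$$
Then $\PP_q$ is an atom exactly when $q$ is selective. The atoms finer than $\PP_q$ for other ultrafilters $q$ were investigated in \cite{Simon}, \cite{PRRS1} and \cite{PRRS2}. The zero-dimensional counterpart of the theory, which concerns maximal filters of partitions, was recently taken up in \cite{FW}.

In \cite{PR}, the authors posed the problem of whether an atom can fail to be zero-dimensional (see also \cite{RR77}). Zorn's lemma is of no direct help here, since passing to a finer uniformity may add many partitions. A consistent answer was given in \cite{RR78} (see also \cite{RR79}).

\begin{theorem}[Reiterman, R\"odl]
Assume the Continuum Hypothesis. Then there is an atom on $\omega$ that is not zero-dimensional.
\end{theorem}

As far as we know, no example has been obtained without additional axioms. Our first result solves the problem in ZFC. We do not build the atom itself. Instead we define a uniformity for which any application of Zorn's lemma gives an atom of the required kind.

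\begin{theoreml}\label{thmA}
There is a non-discrete Hausdorff uniformity on $\omega$ such that no non-discrete uniformity finer than it is zero-dimensional. In particular, there is an atom on $\omega$ that is not zero-dimensional.
\end{theoreml}

This is the countable case of Theorem \ref{hamming}.

One may then ask how far from zero-dimensional an atom can be. Every zero-dimensional Hausdorff uniform space embeds uniformly into a product of Hilbert spaces, as one sees by sending the classes of each uniform partition to orthonormal vectors. For metric spaces, the first obstruction to uniform embeddability into a Hilbert space was found by Enflo \cite{Enflo}. We show that such an obstruction can survive in an atom.

\begin{theoreml}\label{thmB}
Let $q$ be an ultrafilter on $\omega$ that contains no set of asymptotic density zero. Then some atom finer than $\PP_q$ does not embed uniformly into any product of Hilbert spaces. Consequently, there are $2^{\mathfrak c}$ Hausdorff atoms on $\omega$ that have no such embedding.
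\end{theoreml}

We derive this from Lemma \ref{Rnondiscrete} and Theorem \ref{hilbert}. Some assumption on $q$ is needed: if $q$ is a Q-point, then all atoms finer than $\PP_q$ are zero-dimensional (Corollary \ref{qpoint}).

Other weakenings of zero-dimensionality are phrased in terms of covers.

\begin{definition}
A cover is \emph{star-finite} if each of its members meets only finitely many members. It is \emph{point-finite} (\emph{point-countable}) if each point belongs to only finitely (countably) many members. A uniformity has a \emph{star-finite base} if every uniform cover has a star-finite uniform refinement, and similarly for the other two properties.
\end{definition}

Stone \cite{Stone} asked whether every uniformity has a point-finite base. Counterexamples were found by Pelant \cite{Pelant} and Shchepin \cite{Shchepin}, and R\"odl \cite{Rodl} gave one of cardinality $\aleph_1$. We settle Stone's question for atoms, for which the critical cardinality turns out to be larger.

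\begin{theoreml}\label{thmC}
The following are equivalent for a set $X$:
\begin{enumerate}
\item $|X|<\aleph_\omega$;
\item every atom on $X$ has a star-finite base;
\item every atom on $X$ has a point-finite base;
\item every atom on $X$ has a point-countable base.
\end{enumerate}
\end{theoreml}

The two directions rest on Theorems \ref{finiteclasses} and \ref{pointcharacter}. The closest earlier result is that of Pelant and R\"odl \cite{PelantRodl}, who showed that $\ell_p(\Gamma)$ has no point-finite base when $1\leq p<\infty$ and $|\Gamma|\geq\aleph_\omega$. See \cite{HJS} for a survey and for the sharpness of their bound. Our example also starts from an $\ell_1$-metric, and the new point is that the failure persists in every finer non-discrete uniformity.

Section 2 collects the properties of atoms that follow from maximality, including the positive part of Theorem \ref{thmC}. In Section 3 we construct a uniformity from Hamming metrics and prove Theorem \ref{thmA}. Section 4 applies the same construction to uncountable sets. The last section, which uses random graphs and is independent of Sections 2--4, contains the proof of Theorem \ref{thmB}.

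All our proofs are carried out in ZFC. For uniform spaces we refer to \cite{Isbell}, although we do not require uniformities to be Hausdorff. For a relation $W$ we write $W[x]=\{y:(x,y)\in W\}$, and $W^i$ is the $i$-fold composition of $W$, with $W^0=\Delta$. A cover is \emph{uniform} if, for some entourage $W$, each set $W[x]$ lies in a member of the cover. The \emph{kernel} of a function $f$ is $\ker f=\{(x,y):f(x)=f(y)\}$. For a metric $d$ we abbreviate $\{(x,y):d(x,y)<\varepsilon\}$ to $\{d<\varepsilon\}$.

\section{Atoms and uniform partitions.}

With respect to equivalence relations, an atom behaves like an ultrafilter. This elementary observation is the only consequence of maximality that we need.

\begin{lemma}\label{prime}
Let $\AAA$ be an atom on $X$.
\begin{enumerate}
\item If $E\notin\AAA$ is an equivalence relation on $X$, then $W\cap E=\Delta$ for some $W\in\AAA$.
\item If a finite union of equivalence relations on $X$ belongs to $\AAA$, then so does one of them.
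\end{enumerate}
\end{lemma}
\begin{proof}
The sets $W\cap E$, for $W\in\AAA$, form a base of a uniformity that includes $\AAA\cup\{E\}$. If $E\notin\AAA$, this uniformity must be discrete, which gives (1).

For (2), suppose that none of $E_1,\ldots,E_r$ is in $\AAA$. By (1), there is a single $W\in\AAA$ with $W\cap(E_1\cup\dots\cup E_r)=\Delta$. As $\Delta\notin\AAA$, the union is not in $\AAA$.
\end{proof}

A cover has \emph{finite order} if there is $r\in\omega$ such that each point belongs to at most $r$ of its members. The next proposition shows that the uniform dimension of an atom is either zero or infinite.

\begin{proposition}\label{order}
In an atom, every uniform cover of finite order is refined by a uniform partition.
\end{proposition}
\begin{proof}
Let $\CC$ be a uniform cover in which each point belongs to at most $r$ members. Choose a symmetric entourage $W$ such that each $W^{2r}[x]$ lies in a member of $\CC$. For $i\leq 2r$ let
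$$
h_i(x)=\{C\in\CC:W^i[x]\sub C\}.
$$
These sets are non-empty, have at most $r$ elements, and decrease with $i$. Hence for every $x$ there is an odd $i<2r$ with $h_{i-1}(x)=h_{i+1}(x)$. If $(x,y)\in W$, then $h_{i+1}(x)\sub h_i(y)\sub h_{i-1}(x)$, so $h_i(x)=h_i(y)$ for this $i$.

Thus $W\sub\bigcup_{i<2r}\ker h_i$, and by Lemma \ref{prime} some $\ker h_i$ is an entourage. The $\ker h_i$-class of $x$ is contained in every member of $h_i(x)$, so these classes refine $\CC$.
\end{proof}

We now come to the main result of this section.

\begin{theorem}\label{finiteclasses}
Let $|X|<\aleph_\omega$ and let $\AAA$ be an atom on $X$ that is not zero-dimensional. Then $\AAA$ contains an equivalence relation all of whose classes are finite.
\end{theorem}
\begin{proof}
Fix $V\in\AAA$ that includes no equivalence relation belonging to $\AAA$. Suppose that $m\in\omega$ and that $E\in\AAA$ is an equivalence relation whose classes have size at most $\aleph_m$. We will find an equivalence relation in $\AAA$ whose classes have size less than $\aleph_m$. Starting from $X\times X$, finitely many such steps prove the theorem.

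Fix a function $\rho\colon X\to\omega_m$ that is injective on each $E$-class.

\begin{claim}
There is a symmetric $W\in\AAA$ such that $W\sub E$ and $|W[x]|<\aleph_m$ for all $x\in X$.
\end{claim}
\begin{proof}[Proof of the claim.]
Take a symmetric $S\in\AAA$ with $S\sub E$ and $S^2\sub V$. Let $f(x)$ be the point of $S[x]$ at which $\rho$ is least. Then $\ker f\sub S^2\sub V$, so $\ker f\notin\AAA$. By Lemma \ref{prime}, there is a symmetric $W\in\AAA$ such that $W\sub S$ and $W^2\cap\ker f=\Delta$.

Fix $x$. By the choice of $W$, the function $f$ maps $W[x]$ injectively into the $E$-class of $x$. If $y\in W[x]$, then $x\in S[y]$, and so $\rho(f(y))\leq\rho(x)$. Therefore $\rho\circ f$ maps $W[x]$ injectively into $\rho(x)+1<\omega_m$.
\end{proof}

Let $Q$ be an $E$-class. By the claim and the regularity of $\omega_m$, there is a continuous strictly increasing sequence $\langle\gamma^Q_\xi:\xi<\omega_m\rangle$ in $\omega_m$ such that $\gamma^Q_0=0$ and
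$$
x\in Q\ \text{ and }\ \rho(x)<\gamma^Q_\xi\quad\Longrightarrow\quad\rho\big[W[x]\big]\sub\gamma^Q_{\xi+1}.
$$
For $x\in Q$, let $\ell(x)$ be the unique $\xi$ with $\gamma^Q_\xi\leq\rho(x)<\gamma^Q_{\xi+1}$. If $(x,y)\in W$, then $\ell(y)\leq\ell(x)+1$ and, by symmetry, $\ell(x)\leq\ell(y)+1$.

Let $E_0$ consist of the pairs $(x,y)\in E$ such that either $\ell(x)=\ell(y)$, or $\{\ell(x),\ell(y)\}=\{\xi,\xi+1\}$ for an even ordinal $\xi$. Define $E_1$ in the same way using odd ordinals. Both are equivalence relations. Their classes have size less than $\aleph_m$, because $\rho$ is injective and bounded on each of them. Finally $W\sub E_0\cup E_1$, so one of $E_0,E_1$ belongs to $\AAA$ by Lemma \ref{prime}.
\end{proof}

\begin{corollary}\label{starfinite}
Every atom on a set of size less than $\aleph_\omega$ has a star-finite base.
\end{corollary}
\begin{proof}
Partitions are star-finite, which takes care of zero-dimensional atoms. Any other atom has a uniform partition $\mathcal Q$ into finite sets. If $\CC$ is a uniform cover, then $\{C\cap Q:C\in\CC,\ Q\in\mathcal Q\}$ is a uniform refinement of $\CC$. It is star-finite because each $Q$ has only finitely many subsets.
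\end{proof}

Recall that a free ultrafilter on $\omega$ is a \emph{Q-point} if, for each partition of $\omega$ into finite sets, it contains a set meeting every piece in at most one point.

\begin{corollary}\label{qpoint}
If $q$ is a Q-point, then every atom finer than $\PP_q$ is zero-dimensional.
\end{corollary}
\begin{proof}
If $E$ is an equivalence relation with finite classes, then $E\cap E_A=\Delta$ for some $A\in q$. Hence $E$ belongs to no atom finer than $\PP_q$, and Theorem \ref{finiteclasses} applies.
\end{proof}

\section{Hamming metrics and non-zero-dimensional atoms.}

Throughout this section we fix, for each $k\geq1$, an infinite set $\Gamma_k$ and a free ultrafilter $u_k$ on $\Gamma_k$. For Theorem \ref{thmA} it is enough to take $\Gamma_k=\omega$. Other choices will be made in Section 4.

Let $Y_m=\Gamma_1\times\dots\times\Gamma_m$, where $Y_0$ consists of the empty sequence. We equip $Y_m$ with the Fubini product $p_m$ of $u_1,\ldots,u_m$ in which the last coordinate is quantified first. That is, $p_0=\{Y_0\}$, and for $m\geq 1$ and $A\sub Y_m$,
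$$
A\in p_m\iff\{z\in\Gamma_m:A^z\in p_{m-1}\}\in u_m,
$$
where $A^z=\{s\in Y_{m-1}:s^\frown z\in A\}$. Each $p_m$ is an ultrafilter. For $x,y\in Y_m$ let
$$
D(x,y)=\{k:x_k\neq y_k\}.
$$

\begin{lemma}\label{onecoordinate}
If $A\in p_m$ and $1\leq k\leq m$, then there are $x,y\in A$ with $D(x,y)=\{k\}$.
\end{lemma}
\begin{proof}
We argue by induction on $m$. Since $u_m$ is free, there are $z\neq z'$ such that $A^z,A^{z'}\in p_{m-1}$. If $k=m$, pick $s\in A^z\cap A^{z'}$ and take $s^\frown z$ and $s^\frown z'$. If $k<m$, apply the inductive hypothesis to $A^z$ and append $z$ to both sequences.
\end{proof}

Our underlying set is the disjoint union
$$
X=\bigcup_{n\geq1}X_n,\qquad\text{where } X_n=Y_{n^2}.
$$
Define a metric $d$ on $X$ by $d(x,y)=\min\{1,|D(x,y)|/n\}$ for $x,y\in X_n$, and $d(x,y)=1$ for points in different blocks. Thus a point of $X_n$ has $n^2$ coordinates, and moving a distance less than $1$ changes fewer than $n$ of them.

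\begin{definition}
A \emph{marking} is a function $K$ on $X$ such that $K(x)\sub\{1,\ldots,n^2\}$ and $|K(x)|\leq n$ whenever $x\in X_n$. To a marking $K$ we associate the equivalence relation
$$
M_K=\bigcup_{n\geq1}\big\{(x,y)\in X_n\times X_n: K(x)=K(y)\text{ and }x_k=y_k\text{ for all }k\in K(x)\big\}.
$$
A set $A\sub X$ is \emph{large} if $A\cap X_n\in p_{n^2}$ for all $n\geq1$. We denote by $\HH$ the uniformity on $X$ generated by the metric $d$, the relations $M_K$ for all markings $K$, and the relations $E_A=(A\times A)\cup\Delta$ for all large sets $A$.
\end{definition}

The relations $E_A$ will be used only in the next section.

\begin{lemma}\label{Hnondiscrete}
The uniformity $\HH$ is Hausdorff and not discrete.
\end{lemma}
\begin{proof}
It is Hausdorff because $d$ is a metric. The large sets form a filter, so every entourage includes a set of the form
$$
W=\{d<\varepsilon\}\cap M_{K_1}\cap\dots\cap M_{K_r}\cap E_A,
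$$
where $\varepsilon>0$, the $K_i$ are markings and $A$ is large. Choose $n>\max\{r,1/\varepsilon\}$. The function $x\mapsto(K_1(x),\ldots,K_r(x))$ takes finitely many values on $X_n$. Hence it has a constant value $(J_1,\ldots,J_r)$ on some $B\in p_{n^2}$ with $B\sub A$.

Since $|J_1\cup\dots\cup J_r|\leq rn<n^2$, some $k\in\{1,\ldots,n^2\}$ belongs to none of the $J_i$. By Lemma \ref{onecoordinate} there are $x,y\in B$ with $D(x,y)=\{k\}$. Then $d(x,y)=1/n<\varepsilon$, and $(x,y)$ belongs to $E_A$ and to every $M_{K_i}$. So $W\neq\Delta$.
\end{proof}

\begin{theorem}\label{hamming}
For every equivalence relation $E\sub\{d<1\}$ on $X$ there is a marking $K$ such that $E\cap M_K=\Delta$. Consequently, no non-discrete uniformity finer than $\HH$ is zero-dimensional.
\end{theorem}
\begin{proof}
Choose one point from each $E$-class, and let $c(x)$ be the point chosen from the class of $x$. If $x\in X_n$, then $d(x,c(x))<1$ implies that $c(x)\in X_n$ and $|D(x,c(x))|<n$. Thus $K(x)=D(x,c(x))$ defines a marking.

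Let $(x,y)\in E\cap M_K$. On the set $K(x)=K(y)$, the sequences $x$ and $y$ agree by the definition of $M_K$. Outside this set, both agree with $c(x)=c(y)$. Therefore $x=y$.

If $\VV\supseteq\HH$ is zero-dimensional, then it contains an equivalence relation $E\sub\{d<1\}$. It also contains the corresponding $M_K$, and hence $\Delta$.
\end{proof}

When $\Gamma_k=\omega$ for all $k$, the set $X$ is countably infinite. Lemma \ref{Hnondiscrete} and Theorem \ref{hamming} then give the first part of Theorem \ref{thmA}, and any atom finer than $\HH$ witnesses the second. By Proposition \ref{order}, such an atom has a uniform cover with no uniform refinement of finite order.

\section{Point-finite covers and $\aleph_\omega$.}

Let $\kappa$ be an infinite cardinal. In this section we take $\Gamma_k=\kappa^{+k}$, the $k$-th successor of $\kappa$, and we let $u_k$ be an ultrafilter extending the club filter on $\kappa^{+k}$. The objects $X$, $d$ and $\HH$ are those of Section 3, so $|X|=\kappa^{+\omega}$.

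We need a free set lemma in the spirit of the classical characterization of the cardinals $\aleph_n$ due to Kuratowski \cite{Kuratowski}.

\begin{lemma}\label{free}
Suppose that $F$ assigns to each $y\in X$ a set of at most $\kappa$ ordinals. Then there is a large set $A$ with the following property: if $x\in A\cap X_n$, $y\in X_n\setminus\{x\}$, $k=\max D(x,y)$ and $y_k<x_k$, then $x_k\notin F(y)$.
\end{lemma}
\begin{proof}
Fix $n$ and put $m=n^2$. Given $1\leq k\leq m$, a sequence $t\in\Gamma_{k+1}\times\dots\times\Gamma_m$ and $\beta\in\Gamma_k$, let
$$
S_{k,t}(\beta)=\Gamma_k\cap\bigcup_{s\in Y_{k-1}}F(s^\frown\beta^\frown t).
$$
This set has size at most $\kappa^{+(k-1)}$, so it is bounded in the regular uncountable cardinal $\Gamma_k$. It follows that
$$
C_{k,t}=\{\alpha\in\Gamma_k:S_{k,t}(\beta)\sub\alpha\text{ for all }\beta<\alpha\}
$$
is a club, and thus belongs to $u_k$. As this holds for every $t$, the definition of $p_m$ gives
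$$
A_{n,k}=\big\{x\in X_n:x_k\in C_{k,(x_{k+1},\ldots,x_m)}\big\}\in p_m.
$$
Hence $A=\bigcup_{n\geq1}\bigcap_{k=1}^{n^2}A_{n,k}$ is large.

Let $x$, $y$ and $k$ be as in the statement, and let $t$ be the common part of $x$ and $y$ above the coordinate $k$. Since $y_k<x_k$ and $x_k\in C_{k,t}$, every element of $F(y)\cap\Gamma_k\sub S_{k,t}(y_k)$ is smaller than $x_k$.
\end{proof}

\begin{theorem}\label{pointcharacter}
Let $\VV$ be a non-discrete uniformity finer than $\HH$, and let $\CC$ be a $\VV$-uniform cover of $X$ that refines the cover by open $d$-balls of radius $1$. Then some point belongs to more than $\kappa$ members of $\CC$.
\end{theorem}
\begin{proof}
Suppose otherwise. For each $C\in\CC$, choose a point $c^C$ such that $d(c^C,y)<1$ for all $y\in C$. Choose a symmetric $W\in\VV$ and sets $C(x)\in\CC$ such that $W[x]\sub C(x)$ for every $x$. As $x\in C(x)$, the formula
$$
K(x)=D\big(x,c^{C(x)}\big)
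$$
defines a marking.

Let $F(y)$ be the set of all ordinals that occur as a coordinate of $c^C$ for some $C\in\CC$ containing $y$. By our assumption $|F(y)|\leq\kappa$. Let $A$ be the large set given by Lemma \ref{free}. We will check that $W\cap M_K\cap E_A=\Delta$, which is impossible because $\VV$ is not discrete.

Suppose that $(x,y)$ belongs to this intersection and $x\neq y$. Then $x,y\in A\cap X_n$ for some $n$. Let $k=\max D(x,y)$. All three relations are symmetric, so we may assume that $y_k<x_k$. From $(x,y)\in M_K$ we get $k\notin K(x)$, which means that $x_k$ is the $k$-th coordinate of $c^{C(x)}$. From $(x,y)\in W$ we get $y\in C(x)$. Therefore $x_k\in F(y)$, contrary to the choice of $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
The implication $(1)\Rightarrow(2)$ is Corollary \ref{starfinite}, and $(2)\Rightarrow(3)\Rightarrow(4)$ are immediate.

For $(4)\Rightarrow(1)$, let $X'$ be a set of size at least $\aleph_\omega$. We may assume that it includes the set $X$ constructed above for $\kappa=\aleph_0$. By Lemma \ref{Hnondiscrete} there is an atom $\AAA\supseteq\HH$ on $X$, and by Theorem \ref{pointcharacter} it has no point-countable base.

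Let $\AAA'$ be the uniformity on $X'$ generated by the sets $W\cup\Delta$ with $W\in\AAA$, where $\Delta$ is now the diagonal of $X'$. Any uniformity finer than $\AAA'$ contains $(X\times X)\cup\Delta$, so it is determined by its restriction to $X$. Hence $\AAA'$ is an atom. A point-countable base for $\AAA'$ would restrict to one for $\AAA$, so (4) fails for $X'$.
\end{proof}

Since $\kappa$ was arbitrary, Theorem \ref{pointcharacter} also shows that there is no bound on the point character of atoms.

\section{Random graphs and Hilbert spaces.}

We return to $\omega$ in order to prove Theorem \ref{thmB}. The blocks will now carry random graphs, and deleting a small set of edges will take the place of marking a small set of coordinates. We first show that maps into Hilbert spaces have short approximate descriptions, and then that one graph can handle all such descriptions. Counting arguments of this kind are a known tool for proving non-embeddability (see \cite{Matousek}). The Chernoff--Hoeffding bounds that we use can be found in \cite[Appendix A]{AS}.

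Let $I_0=\{0,1\}$ and $I_n=[2^n,2^{n+1})$ for $n\geq1$, and put $L_n=\lfloor\sqrt n\rfloor+1$. The logarithm of $L_n(2n^4)^{L_n}$ is $O(\sqrt n\log n)$, so for all sufficiently large $n$ we have
\begin{equation}\label{growth}
L_n\leq n\qquad\text{and}\qquad L_n(2n^4)^{L_n}\leq2^{n/2}.
\end{equation}

\begin{definition}
A \emph{labelling} of $I_n$ is a function $\chi\colon I_n\to\{0,1\}^{n^2}$. We let
$$
P(\chi)=\big\{\{x,y\}\in[I_n]^2:\chi(x)\text{ and }\chi(y)\text{ differ in at most }n^2/4\text{ places}\big\},
$$
and we call $\chi$ \emph{sparse} if $|P(\chi)|\leq2^{3n/2}$.
\end{definition}

The first lemma is an instance of random hyperplane rounding (see \cite{Charikar}). We include the argument in order to fix the constants.

\begin{lemma}\label{labels}
For all sufficiently large $n$ and every map $f$ from $I_n$ into a Hilbert space, there is a labelling $\chi$ of $I_n$ such that for all distinct $x,y\in I_n$,
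$$
\|f(x)-f(y)\|\leq\tfrac13\ \Longrightarrow\ \{x,y\}\in P(\chi)\ \Longrightarrow\ \|f(x)-f(y)\|<1.
$$
\end{lemma}
\begin{proof}
By a theorem of Schoenberg \cite{Schoenberg}, the kernel $\exp(-\|v-w\|^2)$ on a Hilbert space is positive semidefinite. So there are unit vectors $v_x$, for $x\in I_n$, in a Euclidean space such that
$$
\langle v_x,v_y\rangle=\exp\big(-\|f(x)-f(y)\|^2\big).
$$
A uniformly random hyperplane through the origin separates $v_x$ from $v_y$ with probability $\frac1\pi\arccos\langle v_x,v_y\rangle$. If $\|f(x)-f(y)\|\leq1/3$, this probability is at most $1/6$, because $e^{-1/9}\geq8/9>\sqrt3/2$. If $\|f(x)-f(y)\|\geq1$, it is at least $1/3$, because $e^{-1}<1/2$.

Take $n^2$ independent random hyperplanes, and let $\chi(x)$ record on which side of each of them $v_x$ lies. For a pair to violate one of the two implications, the number of hyperplanes separating it must deviate from its mean by at least $n^2/12$ in a specified direction. By Hoeffding's inequality, this has probability at most $e^{-n^2/72}$. There are fewer than $4^n$ pairs, and $4^ne^{-n^2/72}<1$ for large $n$.
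\end{proof}

We identify a graph with its set of edges. The estimate for disjoint paths in the next proof is the disjointness lemma of Erd\H{o}s and Tetali \cite{ET}.

\begin{lemma}\label{graphs}
For all sufficiently large $n$, there is a graph $G_n$ on $I_n$ such that:
\begin{enumerate}
\item every vertex has degree between $n^4/2$ and $2n^4$;
\item for every sparse labelling $\chi$ of $I_n$ there is $T\sub G_n$ with $|T|\leq2n^3 2^n$ such that no pair in $P(\chi)$ is joined in $G_n\setminus T$ by a path of length at most $L_n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $N=2^n$ and $L=L_n$. Put each pair into $G_n$ independently with probability $\theta=n^4/N$. Each degree is binomial with mean $n^4(1-1/N)$. By Chernoff's bound, (1) fails with probability at most $2Ne^{-cn^4}$ for an absolute constant $c>0$, and this tends to $0$.

Fix a sparse labelling $\chi$. Call a path in the complete graph on $I_n$ a \emph{$\chi$-path} if its length is at most $L$ and its endpoints form a pair in $P(\chi)$. A given pair is joined by at most $N^{k-1}$ paths of length $k$. By \eqref{growth}, the expected number $\mu$ of $\chi$-paths contained in $G_n$ therefore satisfies
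$$
\mu\leq N^{3/2}\sum_{k=1}^LN^{k-1}\theta^k\leq N^{1/2}Ln^{4L}\leq N.
$$
Let $t=2n^2N$. For pairwise edge-disjoint paths, the events of being contained in $G_n$ are independent. Summing over all $t$-element sets of pairwise edge-disjoint $\chi$-paths, we see that $G_n$ contains all the paths of some such set with probability at most
$$
\frac{\mu^t}{t!}\leq\Big(\frac{e\mu}{t}\Big)^t\leq2^{-t}=2^{-2n^2N}.
$$

There are $2^{n^2N}$ labellings of $I_n$. Hence, for large $n$, we can fix a graph $G_n$ that satisfies (1) and does not contain $t$ pairwise edge-disjoint $\chi$-paths for any sparse $\chi$.

Given a sparse $\chi$, take a maximal family of pairwise edge-disjoint $\chi$-paths in $G_n$, and let $T$ be the set of their edges. Then $|T|\leq tL\leq2n^3N$. By maximality, every $\chi$-path in $G_n$ has an edge in $T$.
\end{proof}

Fix $n_0\geq1$ such that \eqref{growth} and both lemmas hold for all $n\geq n_0$. Choose $G_n$ as in Lemma \ref{graphs} for $n\geq n_0$, let $G_n=\emptyset$ for $n<n_0$, and put $G=\bigcup_nG_n$.

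\begin{definition}
A set $T\sub G$ is \emph{thin} if there is a constant $c$ such that $|T\cap G_n|\leq cn^3 2^n$ for all $n$. For such a set $T$, define a metric $d_T$ on $\omega$ by
$$
d_T(x,y)=\min\big\{1,\operatorname{dist}_{G_n\setminus T}(x,y)/L_n\big\}\qquad\text{for }x,y\in I_n,
$$
and $d_T(x,y)=1$ for points in different blocks. Here $\operatorname{dist}$ is the graph distance, which may be infinite. We denote by $\RR$ the uniformity generated by all these metrics.
\end{definition}

The union of two thin sets is thin, and $d_{T\cup T'}\geq\max\{d_T,d_{T'}\}$. Thus the sets $\{d_T<\varepsilon\}$ form a base of $\RR$, and $\RR$ is Hausdorff.

\begin{lemma}\label{Rnondiscrete}
If $q$ is an ultrafilter on $\omega$ containing no set of asymptotic density zero, then the uniformity generated by $\RR\cup\PP_q$ is not discrete.
\end{lemma}
\begin{proof}
Let $A\in q$, let $T$ be thin with constant $c$, and let $\varepsilon>0$. We have to find distinct $x,y\in A$ with $d_T(x,y)<\varepsilon$.

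Since $A$ does not have density zero, there is $\eta>0$ such that $|A\cap I_n|\geq\eta2^n$ for infinitely many $n\geq n_0$. For these $n$, the degrees in $G_n\setminus T$ of the points of $A\cap I_n$ add up to at least
$$
\big(\eta n^4/2-2cn^3\big)2^n.
$$
Take such an $n$ for which this number exceeds $2^n=|I_n|$ and $2/L_n<\varepsilon$. Then two distinct points $x,y\in A\cap I_n$ have a common neighbour in $G_n\setminus T$, and so $d_T(x,y)\leq2/L_n<\varepsilon$.
\end{proof}

\begin{theorem}\label{hilbert}
If $\VV$ is a non-discrete uniformity finer than $\RR$, then $(\omega,\VV)$ does not embed uniformly into any product of Hilbert spaces.
\end{theorem}
\begin{proof}
Suppose that $(e_i)_{i\in J}$ is a uniform embedding of $(\omega,\VV)$ into $\prod_{i\in J}H_i$, where the $H_i$ are Hilbert spaces. Since $\{d_\emptyset<1\}\in\VV$, there are a finite $J_0\sub J$ and $\varepsilon>0$ such that $d_\emptyset(x,y)<1$ whenever $\|e_i(x)-e_i(y)\|<\varepsilon$ for all $i\in J_0$. The map $f=\varepsilon^{-1}(e_i)_{i\in J_0}$ into the Hilbert space $\bigoplus_{i\in J_0}H_i$ is $\VV$-uniformly continuous, and
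\begin{equation}\label{separates}
\|f(x)-f(y)\|<1\quad\Longrightarrow\quad d_\emptyset(x,y)<1.
\end{equation}

For $n\geq n_0$, let $\chi_n$ be the labelling given by Lemma \ref{labels} for $f\restriction I_n$.

\begin{claim}
Each $\chi_n$ is sparse.
\end{claim}
\begin{proof}[Proof of the claim.]
If $\{x,y\}\in P(\chi_n)$, then $\|f(x)-f(y)\|<1$. By \eqref{separates}, the distance from $x$ to $y$ in $G_n$ is less than $L_n$. All degrees in $G_n$ are at most $2n^4$, so for a fixed $x$ there are at most $L_n(2n^4)^{L_n}\leq2^{n/2}$ such points $y$. Hence $|P(\chi_n)|\leq2^{3n/2}$.
\end{proof}

Let $T_n\sub G_n$ be the set given by Lemma \ref{graphs} for $\chi_n$. Then $T=\bigcup_{n\geq n_0}T_n$ is thin, and therefore
$$
W=\{d_T<1\}\cap\big\{(x,y):\|f(x)-f(y)\|\leq\tfrac13\big\}\in\VV.
$$
Suppose that $(x,y)\in W$ and $x\neq y$. As $d_T(x,y)<1$, the two points lie in the same block $I_n$ with $n\geq n_0$, and they are joined in $G_n\setminus T_n$ by a path of length less than $L_n$. As $\|f(x)-f(y)\|\leq1/3$, we also have $\{x,y\}\in P(\chi_n)$. This contradicts the choice of $T_n$. So $W=\Delta$, which is impossible because $\VV$ is not discrete.
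\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
By Lemma \ref{Rnondiscrete}, there is an atom $\AAA_q\supseteq\RR\cup\PP_q$. It is Hausdorff because $\RR$ is, and by Theorem \ref{hilbert} it embeds into no product of Hilbert spaces.

If $q\neq q'$, there are disjoint sets $A\in q$ and $A'\in q'$. Then $E_A\cap E_{A'}=\Delta$, so $\AAA_q\neq\AAA_{q'}$. It remains to count the admissible ultrafilters. Given a free ultrafilter $r$ on $\omega$, the sets $\bigcup_{n\in R}I_n$ with $R\in r$ have positive upper density. Together with the sets of density one, they therefore extend to an ultrafilter $q$, and $q$ contains no set of density zero. Different choices of $r$ give different $q$. We obtain $2^{\mathfrak c}$ atoms, which is the largest possible number of uniformities on $\omega$.
\end{proof}

Hilbert spaces cannot be replaced by arbitrary reflexive spaces in Theorem \ref{thmB}. Indeed, by Theorem \ref{finiteclasses}, a Hausdorff atom on $\omega$ that is not zero-dimensional has a uniform partition $\mathcal Q$ into finite sets. Given a uniformly continuous pseudometric $\sigma\leq1$, send $x\in Q\in\mathcal Q$ to the vector $(1+\sigma(x,z))_{z\in Q}$ in the $Q$-th summand of the reflexive space $\big(\bigoplus_{Q\in\mathcal Q}\ell_\infty(Q)\big)_{\ell_2}$. This map preserves $\sigma$-distances inside each $Q$, and it keeps different pieces at distance at least $1$. Taken together, these maps form a uniform embedding. The intermediate case remains open.

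\begin{question}
Does every Hausdorff atom on $\omega$ embed uniformly into a product of superreflexive Banach spaces?
\end{question}

Theorem \ref{thmB} and Corollary \ref{qpoint} give a sufficient condition and a necessary condition, respectively, for the property in our last question.

\begin{question}
For which free ultrafilters $q$ on $\omega$ is there an atom finer than $\PP_q$ that is not zero-dimensional? Is it consistent that all of them have this property?
\end{question}

\end{document}
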